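\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\kk}{\bm{k}}
\newcommand{\rr}{\bm{r}}
\newcommand{\pp}{\bm{p}}
\newcommand{\qq}{\bm{q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\eF}{\epsilon_{\rm F}}
\newcommand{\TT}{\mathcal{T}}
\begin{document}

\title{Logarithmic enhancement of the quasiballistic correction to the
density of states in three-dimensional metals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ballistic interaction correction to the density of states of a
three-dimensional metal is calculated for a Fermi surface of general shape
and for impurities of any strength, to first order in the interaction.
The known cusp, linear in the distance $\ve$ from the Fermi level, turns out
to be a property of convex Fermi surfaces. On an open or non-convex surface
the lines of zero Gaussian curvature produce the stronger singularity
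$|\ve|\ln(1/|\ve|)$. We find its coefficient and the number under the
logarithm. For a convex surface we show that the known coefficient of the
exchange cusp is the smallest possible.
\end{abstract}
\maketitle

Interaction between electrons scattered by impurities makes the tunneling
density of states (DOS) singular at the Fermi level. In three dimensions the
singularity is $\sqrt{|\ve|}$ as long as the energy $\ve$, counted from the
Fermi level, is below the elastic scattering rate $1/\tau$~\cite{AA}.
At larger energies the anomaly is produced by a single impurity together with
its Friedel oscillation~\cite{RAG}. For this ballistic regime
Koulakov~\cite{Koulakov} obtained the exchange correction
\begin{equation}
\frac{\delta\nu}{\nu_0}=B\,\frac{\lambda|\ve|}{\eF^2\tau},
\qquad B=\frac{\pi}{16}.
\label{old}
\end{equation}
Here $\hbar=1$, $\nu_0$ is the unperturbed DOS for both spins, and
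$\lambda=\nu_0V(0)$, with $V(\qq)$ the Fourier transform of the interaction.
Antonenko and Skvortsov~\cite{AS} added the Hartree term, which replaces
$V(0)$ by $V(0)-2V(2k_{\rm F})$. They also showed that the cusp sits on a
model-dependent smooth background, and that for any isotropic dispersion it is
fixed by Fermi-surface parameters. Both calculations assume a spherical Fermi
surface and point impurities in the Born approximation.

Here we remove both assumptions and find that the law (\ref{old}) itself
changes. Let $v$ be the speed and $K$ the Gaussian curvature at a point $\kk$
of the Fermi surface $S$, and put
\begin{equation}
D=v^4K,\qquad M=|\TT(\kk,-\kk)|^2\,[V(0)-2V(2\kk)],
\end{equation}
where $\TT$ is the exact $T$ matrix of one impurity. If $S$ has parabolic
lines, on which $K=0$, then
\begin{equation}
\delta\nu(\ve)-\delta\nu(0)=\frac{n_i}{8\pi^5}\,|\ve|\ln\frac{\eF}{|\ve|}
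\oint_{K=0}\frac{M\,dl}{v^5|\nabla_SK|}+O(|\ve|).
\label{log}
\end{equation}
In this formula $n_i$ is the impurity density and $\nabla_S$ is the gradient
along $S$. The term $O(|\ve|)$ is given in Eqs.~(\ref{full}) and (\ref{I})
below. If instead $S$ is a single convex pocket ($K>0$), the singular part is
\begin{equation}
\frac{\delta\nu}{\nu_0}=\frac{n_i|\ve|}{4\pi^2}
\left\langle\frac{M}{D}\right\rangle ,
\label{convex}
\end{equation}
where the average over $S$ has the weight $dS/v$. We show that for point
impurities the exchange part of (\ref{convex}) has $B\ge\pi/16$ at any given
carrier density and DOS.

Parabolic lines are the common case. If $K$ never vanishes on a sheet of $S$,
the normal maps this sheet onto the sphere as a covering, and the sheet is a
closed convex pocket. Hence every open or non-convex sheet has parabolic
points, as do the Fermi surfaces of most metals~\cite{GK}. For such a surface
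Eq.~(\ref{log}) predicts that the slope of the tunneling conductance varies as
the logarithm of the bias. At the edge of the ballistic regime the anomaly
exceeds (\ref{old}) by a factor of order $\ln(\eF\tau)$.

The logarithm is due to focusing. The wave scattered along the normal at $\kk$
has intensity proportional to $1/|K|$, so that parabolic lines generate
caustics~\cite{GK,Avotina}. The correction involves the square of this
intensity, whose angular integral $\int dS/|K|$ diverges until it is cut off by
diffraction. The same mechanism is known for the second moment of the intensity
of random short waves~\cite{Berry}. In a problem without interaction, Erd\H{o}s
and Salmhofer~\cite{ES} met the related integral of the fourth power of the
Fourier transform of a surface measure. They noted heuristically that it
diverges as a logarithm, and bounded it by the tenth power of the logarithm.
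We need exact asymptotics, and obtain them by reducing the four-wave phase to
the normal form (\ref{normal}).

Our model is one band $\xi(\kk)=\xi(-\kk)$ on a cubic lattice of unit spacing.
The function $\xi$ is smooth, and analytic near $S=\{\xi=0\}$. No point
symmetry is assumed, so other Bravais lattices are included by a linear change
of coordinates. The impurity potential and the interaction are real, static,
independent of spin, and of finite range. The impurity has no bound state
exactly at the Fermi level, so that $\TT$ is smooth in energy. Throughout,
$\delta\nu$ is the term of the averaged DOS that is linear in $V$ and in $n_i$.
As in Refs.~\cite{RAG,AS}, it represents the correction at
$1/\tau\ll|\ve|\ll\eF$. No further approximation is made.

Call four points of $S$ with a common normal $\bm v/v$ a \emph{resonant
quadruple} if $\kk_1+\kk_2=\pm(\kk_3+\kk_4)$ up to a reciprocal lattice vector.
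The quadruple is \emph{trivial} if the sign is plus and
$\{\kk_3,\kk_4\}=\{\kk_1,\kk_2\}$. We impose five nondegeneracy conditions.
\begin{itemize}
\item[(a)] $v\ne0$ on $S$.
\item[(b)] $\nabla_SK\ne0$ wherever $K=0$. Exactly one principal curvature then
vanishes at a parabolic point, and we call its direction \emph{flat}.
\item[(c)] Two different parabolic points never share both the normal and the
flat direction.
\item[(d)] No nontrivial resonant quadruple contains the same parabolic point
three times.
\item[(e)] Nontrivial resonant quadruples do not form a two-parameter family
(there is no nesting).
\end{itemize}
Under these conditions the complete result is
\begin{equation}
\delta\nu(\ve)=\delta\nu(0)+a\ve+\frac{n_i|\ve|}{(2\pi)^5}\,I(\ve)+o(|\ve|),
\label{full}
\end{equation}
where $a$ is a regular, model-dependent slope and
\begin{align}
I(\ve)=\lim_{\kappa_0,q_0\to0}\bigg\{&
2\int_{|\kappa|>\kappa_0}\frac{M\,dS}{v|D|}
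+\int do\sum_{|\kk-\kk'|>q_0}W\,\frac{vv'(v+v')}{|DD'|}\nonumber\\
&+4\oint_{K=0}\frac{M\,dl}{v^5|\nabla_SK|}
\left[1+\ln\frac{v\kappa_0q_0^2}{2|\ve|}\right]\bigg\},
\label{I}\\
W=|\TT(\kk,-\kk')|^2\,&[V(0)+V(\kk-\kk')-4V(\kk+\kk')].
\end{align}
Here $\kappa$ is the principal curvature of smaller modulus. The sum runs over
ordered pairs of points of $S$ with the same normal, and $do$ is the solid
angle of this normal. Equation (\ref{log}) is the logarithmic part of
(\ref{full}). If (e) is dropped, Eq.~(\ref{log}) still holds for the even part
of $\delta\nu(\ve)$.

We begin the derivation with the Hartree--Fock shift of the exact
single-particle levels~\cite{AA,RAG}. Let $\rho_\ve(\rr,\rr')$ be the spectral
density without interaction, which is real and symmetric. The first-order
change of the total DOS is
\begin{equation}
2\,\partial_\ve\int_{-\infty}^0d\ve'\sum_{\rr,\rr'}V_{\rr-\rr'}
\left[\rho_\ve(\rr,\rr')\rho_{\ve'}(\rr,\rr')
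-2\rho_\ve(\rr,\rr)\rho_{\ve'}(\rr',\rr')\right].
\label{HF}
\end{equation}
The change of this expression due to one impurity, multiplied by $n_i$, is
$\delta\nu$. An impurity at the origin adds to $\rho_\ve$ the term
$\delta\rho_\ve=-\pi^{-1}{\rm Im}\,\delta G_\ve$, where
\begin{equation}
\delta G_\ve(\rr,\rr')=\int\frac{d^3k_1d^3k_2}{(2\pi)^6}\,
\frac{\TT_\ve(\kk_1,-\kk_2)\,e^{i\kk_1\cdot\rr+i\kk_2\cdot\rr'}}
{(\ve-\xi_1+i0)(\ve-\xi_2+i0)} .
\end{equation}
By reciprocity $\TT(\kk_1,-\kk_2)=\TT(\kk_2,-\kk_1)$.

We write $\simeq$ for equality up to functions that are smooth at zero energy.
The terms of (\ref{HF}) linear in $\delta\rho$ are of this kind. They depend on
$\ve$ only through integrals of $(\ve-\xi+i0)^{-1}$ or $(\ve-\xi+i0)^{-2}$ over
a single momentum with a smooth weight, and these are smooth by (a). In the
quadratic term we may insert a smooth cutoff $\varphi(\ve')$, equal to one near
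zero and of small support. Indeed, the remaining occupation is a smooth
function of the Hamiltonian, whose change decays faster than any power of the
distance from the impurity. Using
$2\,{\rm Im}X\,{\rm Im}Y={\rm Re}(XY^*-XY)$ we get
\begin{gather}
\delta\nu\simeq\frac{n_i}{\pi^2}\,{\rm Re}\,\partial_\ve
\int_{-\infty}^0d\ve'\,\varphi(\ve')\,(F_+-F_-),
\label{nuF}\\
F_\pm=\sum_{\rr}\int\prod_{j=1}^4\frac{d^3k_j}{(2\pi)^3}\,
\frac{N_\pm\,e^{i[\kk_1+\kk_2\mp(\kk_3+\kk_4)]\cdot\rr}}
{(\ve-\xi_1+i0)(\ve-\xi_2+i0)(\ve'-\xi_3\mp i0)(\ve'-\xi_4\mp i0)},\\
N_+=[V(\kk_1-\kk_3)-2V(\kk_1+\kk_2)]\,
\TT_\ve(\kk_1,-\kk_2)\,\TT^*_{\ve'}(\kk_3,-\kk_4).
\label{N}
\end{gather}
The amplitude $N_-$ has $V(\kk_1+\kk_3)$ in place of $V(\kk_1-\kk_3)$ and $\TT$
in place of $\TT^*$.

Next we turn (\ref{nuF}) into a Fourier integral over time. Since all ranges
are finite, $F_\pm$ consists of sums over $\rr$ of products of four clean Green
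functions, taken within a bounded distance of $\rr$. Split each of them by a
smooth partition of unity in momentum. The piece supported away from $S$ decays
faster than any power of $r$. The piece from a small patch around a point of
$S$ does so outside a narrow cone around $\bm v$, because
$\kk\cdot\rr-\xi t$ with $t>0$ is stationary only at $\rr=\bm vt$. The same
holds for the energy derivatives. Thus only four patches with nearly the same
normal can give a singularity.

For such patches choose a lattice axis $z$ with $v_z>0$ on all four, and write
the surfaces of constant energy as $k_{jz}=h_j(\kk_{j\perp},\ve)$. Up to terms
rapidly decaying in $z$, integration over $k_z/2\pi$ replaces
$e^{ik_zz}/(\ve-\xi+i0)$ by $-i\theta(z)e^{ihz}/v_z$. The sum over $\rr_\perp$
enforces conservation of transverse momentum and leaves six variables. The sum
over $z>0$ is geometric. The contribution of the four patches is therefore
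\begin{equation}
F_\pm\simeq\int\frac{d^6k}{(2\pi)^6}\,\frac{\chi N_\pm}{\prod_jv_{jz}}\,
\frac{i}{\Phi+i0},\qquad
\Phi=h_1(\ve)+h_2(\ve)\mp[h_3(\ve')+h_4(\ve')],
\end{equation}
where $\chi$ is the product of the cutoffs and $\Phi$ is taken modulo $2\pi$.

With $u_{ij}=1/v_{iz}+1/v_{jz}>0$ we have $\partial_\ve\Phi=u_{12}$ and
$\partial_{\ve'}\Phi=\mp u_{34}$. On a function of $\Phi$ the derivative
$\partial_\ve$ thus acts as $\mp(u_{12}/u_{34})\partial_{\ve'}$, and
(\ref{nuF}) can be integrated by parts. Let $\ve_*$ be the root of $\Phi=0$ at
$\ve'=0$. It is an analytic function of the six momenta. The boundary term has
a simple pole at $\ve=\ve_*-i0$. The singular part of the remaining integral is
a smooth function times $\ln(\ve-\ve_*+i0)$. Taking the Fourier transform in
$\ve$, we find
\begin{gather}
\delta\nu\simeq-\frac{n_i}{\pi^2}\,{\rm Re}\int_1^\infty dt\,e^{i\ve t}R(t),
\label{nuR}\\
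R(t)=\sum\int\frac{d^6k}{(2\pi)^6}
\left[\frac{\chi N_\pm}{u_{34}\prod_jv_{jz}}+\frac{b_1}{t}+\frac{b_2}{t^2}
\right]e^{-it\ve_*}+O(t^{-3}).
\label{R}
\end{gather}
The sum is over the patches and both signs, and the first amplitude is taken at
$\ve=\ve_*$, $\ve'=0$. The smooth amplitudes $b_{1,2}$ come from the logarithm.
We shall see that the integral is $O(t^{-2}\ln t)$ for any smooth amplitude, so
that they contribute only $O(t^{-3}\ln t)$.

For the behavior at small $\ve$ it suffices to keep a neighborhood of the set
$\ve_*=0$. A point of this set is stationary when all four gradients
$\nabla h_j$ coincide, that is, when it is a resonant quadruple. Neighborhoods
of its other points give rapidly decaying terms in $R$. Refining the partition
of unity, we can treat each resonant quadruple locally. We shall use the exact
relation
\begin{equation}
\ve_*=-\Phi_0/\bar u,
\end{equation}
where $\Phi_0$ is $\Phi$ at $\ve=\ve'=0$, and $\bar u>0$ is the mean of $u_{12}$
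over energies between $0$ and $\ve_*$. We denote by $h_j''$ the $2\times2$
Hessian of $h_j$, and note that
\begin{equation}
D=v_z^4\det h'',\qquad \frac{d^2k_\perp}{v_z}=\frac{dS}{v},\qquad
do=\left(\frac{v_z}{v}\right)^3d^2(\nabla h).
\label{geom}
\end{equation}
Momenta in the arguments of $h$ are understood to be transverse. There are four
kinds of resonant quadruples.

The first kind is a trivial quadruple with $\kk_1\ne\kk_2$. Near one with
$\kk_3=\kk_1$ write the four momenta as $\kk+\qq$, $\kk'$, $\kk$, $\kk'+\qq$.
Then
\begin{equation}
\Phi_0=\qq\cdot\bm w,\qquad
\bm w=\int_0^1d\alpha\,[\nabla h_1(\kk+\alpha\qq)-\nabla h_2(\kk'+\alpha\qq)].
\end{equation}
At $\qq=0$ the derivative of $\bm w$ with respect to $(\kk,\kk')$ is
$(h_1'',-h_2'')$. It has rank two even if both points are parabolic, by (b) and
(c). So $\qq$ and $\bm w/\bar u$ can serve as four of the coordinates, and the
phase is bilinear in them. Stationary phase replaces $e^{-it\ve_*}$ by
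$(2\pi u_{12}/t)^2\delta(\qq)\delta(\nabla h_1-\nabla h_2)$, with error
$O(t^{-3})$. By (\ref{geom}) the contribution to $R$ is
\begin{equation}
\frac{1}{(2\pi)^4t^2}\int do\sum_{\kk,\kk'}\chi N_+\,\frac{vv'(v+v')}{|DD'|}.
\label{pair}
\end{equation}
(Pairs containing a parabolic point have measure zero. Otherwise the normal
would be constant on some parabolic line. That line would be planar, closed in
the Brillouin zone, and tangent to its flat direction, so two of its points
would violate (c).) The family $\kk_3=\kk_2$ gives the same expression. By
(\ref{N}) and reciprocity, the amplitudes $N_+$ of the two families add up to
$W$.

The second kind is a trivial quadruple of four equal points with $K\ne0$. Write
the momenta as $\kk+\pp$, $\kk+\qq$, $\kk$, $\kk+\pp+\qq$. Then, exactly,
\begin{equation}
\ve_*=\pp\cdot H\qq,\qquad
H=\frac1{\bar u}\int_0^1\!\!\int_0^1d\alpha\,d\beta\;
h''(\kk+\alpha\pp+\beta\qq).
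\label{H}
\end{equation}
The matrix $H$ is symmetric and equals $v_zh''/2$ at $\pp=\qq=0$. It is
invertible here, and stationary phase in $\pp$ and $H\qq$ gives
\begin{equation}
\frac{2}{(2\pi)^4t^2}\int\frac{\chi M\,dS}{v|D|}+O(t^{-3}).
\label{diag}
\end{equation}

The third kind, a trivial quadruple of four equal parabolic points, produces
the logarithm. Equation (\ref{H}) still holds, but $H$ now has rank one. Rotate
the transverse axes so that $H_{xx}\ne0$, and define
\begin{equation}
P=H_{xx}p_x+H_{xy}p_y,\quad Q=q_x+\frac{H_{xy}}{H_{xx}}q_y,\quad
x_1=\frac{\det H}{H_{xx}},\quad x_2=p_y,\quad x_3=q_y .
\end{equation}
The phase becomes
\begin{equation}
\ve_*=PQ+x_1x_2x_3 .
\label{normal}
\end{equation}
Let $l(\kk)$ be a smooth function equal to the arc length on the parabolic
line. Then $(P,Q,x_1,x_2,x_3,l)$ are regular coordinates. Indeed, at
$\pp=\qq=0$ their Jacobian is block triangular. The block
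$\partial(P,x_2,Q,x_3)/\partial(\pp,\qq)$ has determinant $H_{xx}$, and the
block $\partial(x_1,l)/\partial\kk$ is nonsingular by (b). Only (b) has been
used, so the cusps of the caustic need no separate treatment.

Integration over $P$ and $Q$ gives $2\pi/t$ times the amplitude at $P=Q=0$,
followed by a series in $1/t$ with smooth coefficients. For the remaining
variables we use the following formula. Let $A$ be smooth and rapidly decaying,
let $A_i$ be its restriction to the $i$th axis, and let $\gamma$ be Euler's
constant. Then
\begin{equation}
\int d^3x\,A\,e^{-itx_1x_2x_3}=\frac{2\pi}{t}\lim_{\delta_i\to0}
\bigg\{\sum_{i=1}^3\int_{|x|>\delta_i}\frac{A_i\,dx}{|x|}
+2A(0)\,[\ln(t\delta_1\delta_2\delta_3)+\gamma]\bigg\}
+O\!\left(\frac{\ln t}{t^2}\right).
\label{xyz}
\end{equation}

To prove (\ref{xyz}), note first that the integral over $x_3$ decays rapidly in
$t|x_1x_2|$. Hence the left side is $O(t^{-1}\ln t)$ for every such $A$. Now
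put $\tilde A_i(x)=A_i(x)-A(0)e^{-x^2}$, and subtract from $A$ the function
$A(0)e^{-x_1^2-x_2^2-x_3^2}$ and the three functions
$\tilde A_i(x_i)e^{-x_j^2-x_k^2}$, where $j,k$ are the other two indices. The
remainder vanishes on all three axes, so it has the form
$x_2x_3Z_1+x_3x_1Z_2+x_1x_2Z_3$ with smooth, rapidly decaying $Z_i$. The
prefactors are the derivatives of the phase. One integration by parts therefore
bounds the contribution of the remainder by $O(t^{-2}\ln t)$. In the subtracted
terms two Gaussian integrations give $2\pi(4+t^2x_i^2)^{-1/2}$, and
\begin{equation}
\int\frac{\tilde A_i\,dx}{\sqrt{4+t^2x^2}}
=\frac1t\int\frac{\tilde A_i\,dx}{|x|}+O(t^{-2}),\qquad
\int\frac{e^{-x^2}dx}{\sqrt{4+t^2x^2}}=\frac{2\ln t-\gamma}{t}+O(t^{-2}).
\end{equation}
Since $\int_{|x|>\delta}e^{-x^2}dx/|x|=-2\ln\delta-\gamma+o(1)$, these terms add
up to (\ref{xyz}).

The three axes in (\ref{xyz}) are families that we have already met. On the
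$x_1$ axis $\pp=\qq=0$, and its integral is (\ref{diag}). On the other two axes
$\qq=0$ or $\pp=0$, and their integrals are the two contributions (\ref{pair}).
Near the parabolic line the density in (\ref{diag}) is
\begin{equation}
\frac{2M\,dS}{v|D|}=\frac{2M\,dl}{v^5|\nabla_SK|}\,\frac{dx_1}{|x_1|}
\end{equation}
to leading order in $x_1$, which identifies $A(0)$.

It remains to express the cutoffs $\delta_i$ geometrically. Let $L$ be the
length of the tangent vector to $S$ whose transverse projection is
$\bm f=(-H_{xy}/H_{xx},1)$. On the parabolic line this vector is flat. On the
$x_2$ axis $\pp=x_2\bm f$, so that $|\kk-\kk'|=L|x_2|$ to leading order, and
likewise on the $x_3$ axis. On the $x_1$ axis $x_1=\bm f\cdot H\bm f$. The
second fundamental form of $S$ is $\pm v_zh''/v$, and so
$|x_1|=vL^2|\kappa|/2$ to leading order. The cutoffs $|\kappa|>\kappa_0$ and
$|\kk-\kk'|>q_0$ thus correspond to
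\begin{equation}
\delta_1\delta_2\delta_3=v\kappa_0q_0^2/2,
\label{cut}
\end{equation}
independently of the choice of coordinates.

The fourth kind is a nontrivial quadruple, which includes every quadruple
arising in $F_-$. We show that it does not contribute to (\ref{I}). A null
vector of the Hessian of $\ve_*$ is a set of transverse displacements
$\bm\eta_j$ such that
\begin{equation}
h_j''\bm\eta_j=\bm y\quad(j=1,\dots,4),\qquad
\bm\eta_1+\bm\eta_2=\pm(\bm\eta_3+\bm\eta_4),
\label{null}
\end{equation}
with a common $\bm y$. Let $n_p$ of the four entries be parabolic. If $n_p=0$,
then $\bm y$ determines all $\bm\eta_j$, and the null space has dimension at
most two. If two flat directions differ, then $\bm y=0$, and the dimension is
$n_p-2\le2$. If $n_p\ge1$ and all flat directions coincide, $\bm y$ is
perpendicular to them. The first equations in (\ref{null}) then have $n_p+1$
independent solutions, and the last one removes at least one. A dimension above
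two therefore requires three parabolic entries with the same flat direction.
By (c) they are the same point, which (d) excludes.

So the Hessian has rank at least four. Stationary phase in four nondegenerate
directions gives $t^{-2}$ times a two-dimensional integral with an analytic
phase $g$, where $g(0)=0$, plus $O(t^{-3})$. If $g$ vanished identically, there
would be a two-parameter family of nontrivial resonant quadruples, contrary to
(e). Hence a derivative of $g$ of some order $\mu\ge1$ is nonzero near the
origin. The van der Corput estimate (Ref.~\cite{Stein}, Chap.~VIII, Prop.~5)
states that the integral is then $O(t^{-1/\mu})$. By compactness finitely many
neighborhoods suffice, and all nontrivial quadruples together give
$O(t^{-2-\sigma})$ with some $\sigma>0$. Without (e) they give $O(t^{-2})$.

Adding the four kinds of contributions and taking $\sigma<1$, we obtain
\begin{equation}
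R(t)=\frac{I_0+I_1(\ln t+\gamma)}{(2\pi)^4t^2}+O(t^{-2-\sigma}).
\end{equation}
By (\ref{pair}), (\ref{diag}), (\ref{xyz}), and (\ref{cut}), the real constants
$I_0$ and $I_1$ are such that $I_0+I_1(1-\ln|\ve|)$ is the expression (\ref{I}).
In (\ref{nuR}) the remainder gives a continuously differentiable function of
$\ve$. For the main term we use
\begin{equation}
\int_0^\infty\frac{1-\cos\ve t}{t^2}\,[I_0+I_1(\ln t+\gamma)]\,dt
=\frac{\pi|\ve|}{2}\,[I_0+I_1(1-\ln|\ve|)] .
\end{equation}
This proves Eqs.~(\ref{full}) and (\ref{log}). A remainder $O(t^{-2})$ adds only
$O(|\ve|)$ to the even part of $\delta\nu(\ve)-\delta\nu(0)$, which proves the
statement made without (e).

Consider now a single convex pocket. The normal determines the point, so the
only nontrivial quadruples are the isolated ones for which $4\kk$ is a
reciprocal lattice vector. Conditions (b)--(e) hold, and only the first term of
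(\ref{I}) is present. Since $\int dS/v=4\pi^3\nu_0$, it gives (\ref{convex}).
For point impurities of any strength $\TT$ is a constant and
$1/\tau=\pi\nu_0n_i|\TT|^2$. Define $\eF=3n/2\nu_0$, where $n$ is the density of
carriers in the pocket. The exchange part of (\ref{convex}) then has the form
(\ref{old}) with
\begin{equation}
B=\frac{\pi}{16}\,\frac{9n^2}{\pi^4\nu_0^4}\left\langle\frac1D\right\rangle .
\end{equation}
For a parabolic band of mass $m$ we have $D=v^2/m^2$ and $B=\pi/16$. With the
Hartree term restored, this agrees with both Refs.~\cite{Koulakov} and
\cite{AS}.

For other shapes we use the affine isoperimetric inequality~\cite{Blaschke}.
It states that $(\int K^{1/4}dS)^2$ is at most $12\pi$ times the volume enclosed
by a convex surface, with equality only for ellipsoids. Here the volume is
$4\pi^3n$. Together with Jensen's inequality this gives
\begin{equation}
\left\langle\frac1D\right\rangle\ge\langle D^{1/4}\rangle^{-4}
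=\left(\frac{4\pi^3\nu_0}{\int K^{1/4}dS}\right)^4\ge\frac{\pi^4\nu_0^4}{9n^2}.
\end{equation}
Thus $B\ge\pi/16$. Equality holds exactly when $S$ is an ellipsoid with
constant $D$, as in a quadratic band.

The simplest open Fermi surface is the corrugated cylinder of a layered metal,
\begin{equation}
\xi=\frac{k_\perp^2}{2m}-2t_\perp\cos k_z-\eF,\qquad
D=\frac{4t_\perp}{m^2}\left[\eF\cos k_z+t_\perp(1+\cos^2k_z)\right],
\end{equation}
with $0<2t_\perp<\eF$. We take it narrow enough to exclude in-plane umklapp.
There are two parabolic circles, at the simple zeros
$\cos k_z=-2t_\perp/(\eF+\Delta)$, where $\Delta=(\eF^2-4t_\perp^2)^{1/2}$. All
their points have different normals. Any normal is shared by at most two points
of $S$, whose in-plane momenta point the same way and differ in length. Hence
there are no nontrivial quadruples, and (a)--(e) hold. The weight $dS/v$ is
uniform in $k_z$, and $\nu_0=m/\pi$. For point impurities Eq.~(\ref{log}) gives
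\begin{equation}
\frac{\delta\nu(\ve)-\delta\nu(0)}{\nu_0}
=\frac{\bar\lambda}{8\pi^2\tau t_\perp\Delta}
\sqrt{\frac{\eF+\Delta}{2\Delta}}\;|\ve|\ln\frac{t_\perp}{|\ve|}+O(|\ve|),
\label{layer}
\end{equation}
where $\bar\lambda$ is the average of $\nu_0[V(0)-2V(2\kk)]$ over the circles.
For weak corrugation and $|\ve|\ll t_\perp$ this exceeds (\ref{old}) by a factor
of order $(\eF/t_\perp)\ln(t_\perp/|\ve|)$.

The limit $t_\perp\ll\eF$ with an on-site interaction provides an independent
check, which includes the number under the logarithm. In this limit $W=2M$,
$|\kappa|=2t_\perp|\cos k_z|/v$, and the partner of $k_z$ is $\pi-k_z$. The
three terms of (\ref{I}) are proportional to $\ln(4t_\perp/v\kappa_0)$,
$2\ln(4/q_0)$, and $1+\ln(v\kappa_0q_0^2/2|\ve|)$. The singular part is therefore
\begin{equation}
\frac{\delta\nu}{\nu_0}=\frac{\bar\lambda|\ve|}{8\pi^2\eF\tau t_\perp}
\left(1+\ln\frac{32t_\perp}{|\ve|}\right).
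\label{weak}
\end{equation}
On the other hand, an isolated layer has the logarithmic
correction~\cite{RAG,AS}
$\delta\nu/\nu_0=-(\bar\lambda/4\pi\eF\tau)\int dt\,\cos(\ve t)/t$, where $vt/2$
is the distance from the impurity. Weak hopping multiplies each Green function
by $i^jJ_j(t_\perp t)$, where $j$ labels the layer. The integrand then acquires
the factor $\sum_jJ_j^4(t_\perp t)$. The known asymptotics~\cite{Martin}
$\sum_jJ_j^4(x)\sim(\ln32x+\gamma)/\pi^2x$ reproduces (\ref{weak}).

Our last example is the cubic lattice with nearest-neighbor hopping. Put
$c_i=\cos k_i$ and $s_i=\sin k_i$. The Fermi surface $c_1+c_2+c_3=b$ is open and
obeys (a) for $|b|<1$. We exclude half filling, $b=0$. Up to a constant factor,
\begin{equation}
D=s_1^2c_2c_3+s_2^2c_3c_1+s_3^2c_1c_2=c_1c_2+c_2c_3+c_3c_1-b\,c_1c_2c_3,
\end{equation}
which vanishes, for instance, at $c=(0,0,b)$. If $s_3=0$, then
$D=c_3(c_1+c_2)(1-c_1c_2)\ne0$. So all $s_i\ne0$ at parabolic points, and the
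$c_i$ are local coordinates there. Since
$(\partial_{c_1}-\partial_{c_2})D=(c_2-c_1)(1-bc_3)$, the gradient along $S$
vanishes only if all $c_i=b/3$, where $D\ne0$. This gives (b), which was also
verified in Ref.~\cite{ES}.

If no $c_i$ vanishes, the flat direction has components $s_i/c_i$. Two such
points with the same normal and flat direction have proportional $s_i$ and
proportional $c_i$, and they coincide because $b\ne0$. Otherwise $c$ is a
permutation of $(0,0,b)$. The one vanishing component of the flat direction then
identifies the permutation, and the normal fixes the signs of the $s_i$. This
gives (c). Finally, a quadruple violating (d) would have to be
$(\kk,\kk,\kk,-3\kk)$. Since $\sin3k_i=s_i(4c_i^2-1)$, a common normal requires
$c_1^2=c_2^2=c_3^2$, and then $D\ne0$. Thus (a)--(d) hold, and the even part of
the correction obeys (\ref{log}) for all $0<|b|<1$. For on-site impurities and a
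Hubbard interaction $U$ we have $M=-U|\TT|^2$, so the coefficient of the
logarithm is nonzero throughout this range.

To summarize, Eqs.~(\ref{full}) and (\ref{I}) give the ballistic anomaly in the
DOS for a general Fermi surface and impurities of any strength. The anomaly is
proportional to $|\ve|$ for convex pockets and to $|\ve|\ln(\eF/|\ve|)$ in the
presence of parabolic lines. These results are of first order in a static
interaction and in the impurity density. We have not treated the crossover to
the diffusive regime, or the retardation of the interaction, which is known not
to affect the cusp for a spherical Fermi surface~\cite{Koulakov}.

\end{document}
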